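\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{vojta}{Vojta's inequality}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\ch}{\operatorname{ch}}
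\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Nm}{\operatorname{N}}

\title[Monogenic division fields]{Finiteness of monogenic division fields of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the division field $\QQ(E[m])$ of an elliptic curve has a power integral basis. We assume Vojta's height inequality for points of bounded degree, a proof of which has recently been announced, and show that for each $m\ge 7$ other than $8$, $10$ and $12$ this happens for only finitely many $E/\QQ$. For $m\le 5$ it happens infinitely often. The result comes from a theorem about arbitrary Galois extensions: in each degree, the root discriminant of a monogenic Galois extension is bounded by an absolute power of that of any subextension of degree at least seven. With no hypothesis, we extend a congruence of Gras to non-abelian fields, and deduce the same finiteness for a set of levels $m$ of positive density.
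\end{abstract}

\maketitle

\section{Introduction}

Every cyclotomic field is monogenic. The division fields of elliptic curves behave in the opposite way.

\begin{theorem}\label{thm:curves}
Assume Vojta's inequality (see Section \ref{sec:vojta}). Let $m\ge7$, with $m\ne 8,10,12$. Then there are only finitely many elliptic curves $E/\QQ$ for which $\QQ(E[m])$ is monogenic.
\end{theorem}

For $m\le5$ there are infinitely many curves with $\QQ(E[m])=\QQ(\zeta_m)$ \cite{GL}, so the range is exact for odd $m$, and only four even levels are left undecided. Almost the only thing the proof uses about $\QQ(E[m])$ is that it is a Galois field containing $\QQ(\zeta_m)$. The general statement is as follows. Write $\rd(K)=|\operatorname{Disc}K|^{1/[K:\QQ]}$. For an integral generator $\theta$ of an extension $K/k$, write $\ind\theta=[\cO_K:\cO_k[\theta]]$, and let $\rad(\ind\theta)$ be the product of the primes dividing this index.

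\begin{theorem}\label{thm:main}
Assume Vojta's inequality. Let $k\subseteq F\subseteq K$ be number fields with $K/k$ Galois, and let $\theta\in\cO_K$ generate $K$ over $k$. If $[F:k]\ge7$, then
\[
\rd(K)\le C\,\rd(F)^{420}\,\rad(\ind\theta)^{30},
\]
where $C$ depends only on $k$ and $[K:k]$. If $[F:k]=6$ and $[K:F]\ge3$, the same holds with exponents depending on $[K:k]$.
\end{theorem}

Thus only finitely many monogenic Galois fields of a given degree contain a given field of degree at least seven, whatever their Galois groups. Since only the radical of the index appears, inverting finitely many primes does not help.

\begin{corollary}\label{cor:abvar}
Assume Vojta's inequality. Fix a number field $k$ and positive integers $g$, $s$, $m$ with $[k(\zeta_m):k]\ge7$. As $A$ ranges over the abelian varieties of dimension $g$ over $k$, only finitely many of the fields $K=k(A[m])$ are such that $\cO_K[1/s]$ is generated by one element over $\cO_k[1/s]$.
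\end{corollary}

The hypothesis in these statements is Conjecture 2.3 of \cite{Vo98}. A proof has been announced in the preprint \cite{OAI}. We have not verified that proof, and so we keep the inequality as an explicit assumption. For many levels, a different argument does without it.

\begin{theorem}\label{thm:uncond}
Let $a\ge7$, and let $\ell\ge5$ be a prime not dividing $a$. The following hold unconditionally.
\begin{enumerate}
\item Suppose that $\gcd(a,30)>1$ and $a\ell^2\mid m$, or that $m$ is divisible by a sufficiently high power of $2$, $3$ or $5$. Then $\QQ(E[m])$ is monogenic for only finitely many $E/\QQ$.
\item Suppose that $a\ell\mid m$. Then $\QQ(E[m])$ is monogenic for only finitely many semistable $E/\QQ$ with good reduction at $\ell$.
\end{enumerate}
\end{theorem}

For example, the first part applies to every multiple of $200$.

Our starting point is the paper of Gassert, Smith and Stange \cite{GSS}, who found an infinite family of monogenic quartic fields generated by a coordinate of a $3$-torsion point. Earlier, Cassou-Nogu\`es and Taylor \cite{CT} had obtained relative power bases from torsion points of curves with complex multiplication. Smith \cite{Sm} then turned to the full division fields. For various $m$ he gave infinite families of curves with $\QQ(E[m])$ non-monogenic, and he showed that every curve over $\QQ$ without complex multiplication has infinitely many non-monogenic division fields. He asked exactly when $\QQ(E[m])$ is monogenic \cite[Question 6.1]{Sm}. His obstruction is Dedekind's, namely a prime which splits too much. At a given level only finitely many primes can do this, and the obstruction disappears when they are inverted. We know of no earlier level at which finiteness was established, with or without a hypothesis.

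For abelian fields the basic results are due to Gras \cite{Gr1,Gr2}. She proved, among other things, that a cyclic field of prime degree at least $5$ is monogenic only if it is the maximal real subfield of a cyclotomic field. Her method is to reduce norms of differences of conjugates modulo a ramified prime. Similar congruences have been applied to particular non-abelian families, for instance by Ga\'al and Remete \cite{GR}. Theorem \ref{thm:uncond} rests on a version of her idea for any Galois group, which we express through Artin conductors (Proposition \ref{prop:gras}).

The proof of Theorem \ref{thm:main} has two parts. We regard the conjugates of $\theta$ as a point of the moduli space $M_{0,n}$, and we colour each conjugate by the embedding of $F$ that it determines. The first part bounds a height of this point by its conductor, through an inequality of Bogomolov--Miyaoka--Yau type on every subvariety of $\Mbar_{0,n}$. The second part, which is the main new point, uses the colouring to represent that height by an effective divisor concentrated on collisions of points of the same colour. In a Galois field, a ramified prime makes all the conjugates collide in groups at once. Each such prime then adds more to the height than the conductor allows.

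The first part draws on known ideas. Over a curve, our inequality is a form of the orbifold Bogomolov--Miyaoka--Yau inequality \cite{La,Mi08}, used as in Vojta's canonical class inequality \cite{Vo88}. To handle larger subvarieties we combine Miyaoka's orbibundles \cite{Mi08}, his Harder--Narasimhan argument \cite{Mi87} and Simpson's Higgs bundle \cite{Si}. The strategy of pairing Vojta's conjecture with positivity on all subvarieties of a moduli space appears in work of Abramovich and V\'arilly-Alvarado \cite{AV}.

\section{Vojta's Inequality}\label{sec:vojta}

Here we fix the form of the hypothesis. Heights are absolute and logarithmic. Let $Z$ be a smooth projective variety over a number field $k_1$, let $\Delta$ be a normal crossings divisor on $Z$, and fix a model of the pair over $\cO_{k_1}$. For a finite extension $L/k_1$ and a point $P\in Z(L)$ not on $\Delta$, put
\[
\cond_\Delta(P,L)=\log\rd(L)+\frac1{[L:\QQ]}\sum_{\mathfrak p}\log\Nm\mathfrak p,
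\]
where the sum is over the primes of $L$ at which $P$ meets $\Delta$.

\begin{vojta}[{\cite[Conjecture 2.3]{Vo98}}]
Let $A$ be a big divisor on $Z$, let $\epsilon>0$, and fix a bound for $[L:k_1]$. Then, for $P\in Z(L)$ outside a proper closed subset of $Z$,
\[
h_{K_Z+\Delta}(P)\le\cond_\Delta(P,L)+\epsilon h_A(P)+O(1).
\]
\end{vojta}

Vojta takes $L=k_1(P)$. This makes no difference: the exponent of the different at a prime of ramification index $e$ is at least $e-1$, so $\cond_\Delta(P,L)$ does not decrease when $L$ is enlarged. Replacing $L$ by its compositum with a fixed number field increases it by $O(1)$.

\section{Coloured points on the projective line}\label{sec:geometry}

This section contains the geometry. Vojta's inequality is not used before Proposition \ref{prop:height}. Fix $r\in\{6,7\}$ and $d\ge2$, with $d\ge3$ if $r=6$. Put $n=rd$, and divide $\{1,\dots,n\}$ into $r$ classes of size $d$, called \emph{colours}. A subset of a single class is \emph{monochrome}.

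\subsection{Boundary divisors}

We recall some standard facts \cite{Kn,ACG}. The space $\Mbar=\Mbar_{0,n}$ of stable $n$-pointed rational curves is smooth and projective over $\ZZ$. Its boundary is a simple normal crossings divisor $\delta=\sum\Delta_J$, with one component for each partition $J\sqcup J^c$ into parts of size at least $2$. We always take $|J|\le n/2$. The boundary supports an ample divisor.

Let $f$ be the map from the universal curve to $\Mbar$, with sections $\sigma_i$ and relative dualising sheaf $\omega$. Put $\Sigma=\sum\sigma_i$, $\psi_i=\sigma_i^*\omega$ and $\psi=\sum\psi_i$. For distinct $i,j,l$ we have, up to $\QQ$-linear equivalence,
\begin{equation}\label{eq:standard}
\psi_i=\sum_{J\text{ separates }i\text{ from }j,l}\Delta_J,\qquad
\psi=\sum_J\frac{|J|(n-|J|)}{n-1}\Delta_J,\qquad f_*(\omega^2)=-\delta .
\end{equation}

Let $\delta_2$ be the sum of the $\Delta_J$ with $|J|=2$, and let $\delta'$ be the sum of those for which $J$ is a monochrome pair. Put
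\[
\partial=\delta-\delta',\qquad \kappa=\tfrac59\psi-\delta+\tfrac19\delta_2 .
\]
We shall bound the class $3\kappa-\delta'$ from below and from above.

\subsection{An effective divisor}

For $e\ge 2$, put $e^*=1$ if $e=2$, and $e^*=e$ otherwise. Define
\[
\gamma=\frac14-\frac3{2r}\Big(\frac d{d-1}-\frac2d\Big).
\]
The quantity in parentheses equals $1$ for $d=2$ and is less than $1$ for $d\ge3$. Hence $\gamma>0$, and $\gamma\ge1/28$ when $r=7$.

\begin{proposition}\label{prop:divisor}
The class $3\kappa-\delta'$ is represented by a $\QQ$-divisor $D=\sum a_J\Delta_J$ in which every $a_J$ is positive, and
\begin{equation}\label{eq:excess}
\frac ne\,a_J\ge(n-6)e^*+\gamma n(e-1)
\end{equation}
whenever $J$ is monochrome of size $e$.
\end{proposition}

\begin{proof}
Consider the product, over ordered pairs $i\ne j$,
\[
u=\prod_{\text{same colour}}(z_i-z_j)^{n-d}\prod_{\text{different colours}}(z_i-z_j)^{-(d-1)}.
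\]
The exponents of the factors containing a given $z_i$ add up to zero. So $u$ is invariant under $\operatorname{PGL}_2$, and is a unit on $M_{0,n}$. Let $s=|J|$, and let $\mu$ be the number of ordered pairs of distinct elements of $J$ with the same colour. The order of $u$ along $\Delta_J$ is the sum of the exponents of the pairs inside $J$. This is $(n-d)o_J$, where
\[
o_J=\frac{(n-1)\mu-(d-1)s(s-1)}{n-d}.
\]
If $J$ is monochrome, then $o_J=s(s-1)$. In general $\mu\ge s^2/r-s$ and $\mu\ge0$, which give respectively
\begin{equation}\label{eq:obounds}
-o_J\le\frac{s(n-s)}n,\qquad -o_J\le\Big(1-\frac1d\Big)\frac{s(s-1)}{r-1}.
\end{equation}
These two bounds agree when $s=r$. Now let
\[
c=\frac76+\frac5{3(n-1)}-\frac6n+\gamma=\frac{5n}{3(n-1)}-\frac{3d}{r(d-1)}-\gamma .
\]
The first expression shows that $c>0$, and the second that $c<\frac53-\frac3r<\frac54$. We add $c\sum o_J\Delta_J$ to the representative of $3\kappa-\delta'$ given by \eqref{eq:standard}, and obtain
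\[
a_J=\frac{5s(n-s)}{3(n-1)}-3+c\,o_J+
\begin{cases}
0& s\ge3,\\
1/3& s=2,\ J\text{ not monochrome},\\
-2/3& s=2,\ J\text{ monochrome}.
\end{cases}
\]
In checking positivity we use $n-1\ge5d$.

{\bf Case I: $s\ge r$.} Here $t=s(n-s)/n$ is at least $r(d-1)/d$. The first bound in \eqref{eq:obounds} gives
\[
a_J\ge\Big(\frac{3d}{r(d-1)}+\gamma\Big)t-3>0 .
\]

{\bf Case II: $3\le s\le r$.} The second bound in \eqref{eq:obounds} gives a lower bound for $a_J$ which is concave in $s$. It is positive at $s=r$ by Case I. At $s=3$ it is at least
$2-\frac{10}{n-1}-\frac32(1-\frac1d)\ge\frac12(1-\frac1d)>0$.

{\bf Case III: $s=2$.} If $J$ is not monochrome, then
\[
a_J\ge\frac23-\frac{10}{3(n-1)}-\frac12\Big(1-\frac1d\Big)\ge\frac16\Big(1-\frac1d\Big)>0 .
\]
If $J$ is monochrome, then $a_J=2-12/n+2\gamma$. This is positive, and gives equality in \eqref{eq:excess}.

Finally, if $J$ is monochrome of size $e\ge3$, then
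\[
\frac{a_J}{e^2}=1+\frac{(e+6)(e-3)}{6e^2}+\Big(\gamma-\frac6n\Big)\Big(1-\frac1e\Big)\ge1-\frac6n+\gamma\Big(1-\frac1e\Big).
\]
Multiplying by $ne$ gives \eqref{eq:excess}.
\end{proof}

\subsection{The universal curve}

Until the end of Section \ref{sec:miyaoka} we work over $\CC$. Above $\Delta_{\{i,j\}}$, each fibre has a tail carrying just $\sigma_i$ and $\sigma_j$. These tails sweep out a divisor $T_{ij}$ in the universal curve, and the $T_{ij}$ are pairwise disjoint. Let $T$ be their sum, and put
\[
\eta=\omega+\tfrac13\Sigma-\tfrac13T .
\]

\begin{lemma}\label{lem:nef}
We have $f_*(\eta^2)=\kappa$. If $B\to\Mbar$ is a map from a smooth projective curve whose image meets $M_{0,n}$, then $\eta$ is nef on the pullback of the universal curve to $B$.
\end{lemma}

\begin{proof}
By adjunction and \eqref{eq:standard}, $f_*(\omega+\frac13\Sigma)^2=\frac59\psi-\delta$. On a two-pointed tail, $\omega+\frac13\Sigma$ has degree $-\frac13$ and $T$ has degree $-1$. The formula follows, and $\eta$ has degree $0$ on these tails.

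On any other component of a fibre, $\eta$ has degree $-2+x+y/3$. Here $x$ counts the nodes which do not lead to two-pointed tails, and $y$ counts the marked points on the component and on its two-pointed tails. If $x=0$ then $y=n$, and if $x=1$ then $y\ge3$. So this degree is non-negative.

Next, $3\sigma_i^*\eta=2\psi_i-\sum_j\Delta_{\{i,j\}}$. Expand the two copies of $\psi_i$ by \eqref{eq:standard}, using two disjoint pairs of indices. The result is an effective boundary divisor, so it has non-negative degree on $B$.

Lastly, the differential with residues $\pm1$ along $\sigma_j$ and $\sigma_l$ is a section of $\omega(\sigma_j+\sigma_l)$. It has no zeros over $M_{0,n}$. It vanishes on each two-pointed tail that carries neither point, since the bundle has degree $-1$ there. Using three disjoint pairs $\{j,l\}$, we see that $3\eta$ is equivalent to an effective divisor supported on $\Sigma\cup f^{-1}\delta$. This deals with all remaining curves.
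\end{proof}

Contract the tails $T_{ij}$ for which $\{i,j\}$ is monochrome, as in \cite{Kn,Ha}. We obtain a family of nodal curves $f\colon\cC\to\Mbar$ with smooth total space, and the universal curve is the blow-up of $\cC$ along the loci $\sigma_i\cap\sigma_j$. We call the points of these loci \emph{crossings}. Near a crossing, $\sigma_i$ and $\sigma_j$ have local equations $x_i$ and $x_j$ such that $x_i-x_j$ is the pullback of a local equation $t_{ij}$ of $\Delta_{\{i,j\}}$. In particular, $\Sigma+f^{-1}\partial$ has normal crossings, and $f_*\sum_{i<j}\sigma_i\sigma_j=\delta'$.

From now on $\omega$, $\Sigma$, $T$ and $\eta$ refer to $\cC$, so that $T$ consists of the remaining two-pointed tails and contains no crossing. By the blow-up formulas, the new $\eta$ pulls back to the old one, and Lemma \ref{lem:nef} still holds. The nodes of the fibres now lie over $\partial$, and each is smoothed by a local equation of a component of $\partial$. So we have an exact sequence of vector bundles
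\begin{equation}\label{eq:cotangent}
0\to f^*\Omega^1_{\Mbar}(\log\partial)\to\Omega^1_{\cC}(\log f^{-1}\partial)\to\omega\to0 .
\end{equation}

\subsection{An inequality of Miyaoka type}\label{sec:miyaoka}

\begin{proposition}\label{prop:psef}
Let $Z$ be a smooth projective variety of positive dimension. Let $\phi\colon Z\to\Mbar$ be generically finite onto its image, and suppose that the image meets $M_{0,n}$. Suppose that $\Delta=(\phi^{-1}\partial)_{\mathrm{red}}$ has simple normal crossings. Then
\[
(n-6)(K_Z+\Delta)-\phi^*(3\kappa-\delta')
\]
is pseudo-effective.
\end{proposition}

We need three known theorems. In the last two, $S$ is a smooth projective surface and $\Theta$ is a simple normal crossings divisor on $S$.
\begin{enumerate}
\item[(A)] A divisor on $Z$ is pseudo-effective if it has non-negative degree on the general member of every family of irreducible curves covering $Z$ \cite[Theorem 0.2]{BDPP}.
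\item[(B)] A line bundle with a non-zero map to $\Omega^1_S(\log\Theta)$ is not big (Bogomolov--Sommese, \cite[Corollary 6.9]{EV}).
\item[(C)] Let $W$ be a torsion-free sheaf with a Higgs field $W\to W\otimes\Omega^1_S(\log\Theta)$. If $W$ is slope stable as a Higgs sheaf with respect to an ample class, then $2\ch_2(W)\le c_1(W)^2/\operatorname{rank}W$. (Apply \cite[Theorem 1.7]{Mo} to the double dual, with the trivial parabolic structure.)
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:psef}]
{\bf Step I: reduction to a curve.}
The cross-ratio of four points of different colours is a unit on $\Mbar\smallsetminus\partial$. Fix four such points. Take their cross-ratio and, for each other point, its cross-ratio with three of the four whose colours differ from its own. These functions are coordinates on $M_{0,n}$. Their logarithmic differentials therefore give global sections of $\Omega^1_Z(\log\Delta)$ which generate it at the generic point.

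Let $B\to Z$ be the normalisation of a general member of a covering family of curves. Let $V$ be the pullback of $\Omega^1_Z(\log\Delta)$ to $B$. Then $V$ is generically generated by global sections, and $\chi=\deg V=(K_Z+\Delta)\cdot B$ is non-negative. For the rest of the proof, $\kappa$ and $\delta'$ denote degrees on $B$. By (A), it is enough to derive a contradiction from
\begin{equation}\label{eq:contrary}
3\kappa-\delta'>(n-6)\chi .
\end{equation}

{\bf Step II: a sheaf on a covering surface.}
Let $X=\cC\times_{\Mbar}B$. Cover $X$ by finitely many open sets on which the $\sigma_i$ and $T$ are principal, and adjoin cube roots of the local equations to the function field. After resolving singularities we have a smooth projective surface $S$ and a generically finite map $S\to X$, of degree $\nu$ say, under which $\sigma_i$ and $T$ pull back to $3\tau_i$ and $3T'$ for effective divisors $\tau_i$ and $T'$. We may assume that the preimages of $\Sigma$ and $\Delta$ lie in a simple normal crossings divisor $\Theta$. We omit pullbacks to $S$ from the notation. Let $S^\circ$ be the complement of the preimage of the crossings. Since $X$ has finitely many crossings, each curve in $S\smallsetminus S^\circ$ is contracted in $X$.

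Pull back $\Omega^1_\cC(\log f^{-1}\partial)$ and $\Omega^1_\cC(\log(\Sigma+f^{-1}\partial))$ to $S$, and push both out along $\Omega^1_{\Mbar}(\log\partial)\to V$. Call the results $\cG$ and $\cG'$. From \eqref{eq:cotangent} and the residue maps we get exact sequences
\[
0\to V\to\cG\to\omega\to0,\qquad 0\to\cG\to\cG'\to\bigoplus_i\cO_{3\tau_i}\to0 .
\]
Pulling back forms from $\cC$ and from $Z$ defines a map $\cG'\to\Omega^1_S(\log\Theta)$, because the two pullbacks agree on forms from $\Mbar$. At the generic point, its composite with the projection to $\Omega^1_{S/B}$ is the quotient map to $\omega$. So its kernel lies generically in $V$.

Let $\cE_1\subseteq\cG'$ be the preimage of $\bigoplus\cO_{\tau_i}(-2\tau_i)$, and put $\tau=\sum\tau_i$. Adjunction gives $\omega\cdot\tau_i=-3\tau_i^2$, so
\[
c_1(\cE_1)=c_1(V)+\omega+\tau,\qquad
2\ch_2(\cE_1)=\omega^2-5\sum_i\tau_i^2=(\omega+\tau)^2-2\sum_{i<j}\tau_i\tau_j .
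\]
The natural map $\cE_1\to\omega(\tau)$ is surjective on $S^\circ$, with kernel $V$ there. Let $\cE_2$ be the preimage of $\omega(\tau-T')$, a line bundle of class $\eta$. As $T'\subset S^\circ$, we have
\[
c_1(\cE_2)=H:=c_1(V)+\eta,\qquad 2\ch_2(\cE_2)=\eta^2-2\sum_{i<j}\tau_i\tau_j=\nu\big(\kappa-\tfrac29\delta'\big).
\]
The class $H$ is pulled back from $X$, and it is nef by Lemma \ref{lem:nef}. Moreover
\[
H^2=\nu\big(\kappa+\tfrac23(n-6)\chi\big),\qquad c_1(V)\cdot H=\tfrac\nu3(n-6)\chi .
\]
Since $\delta'\ge0$, the assumption \eqref{eq:contrary} now gives
\begin{equation}\label{eq:third}
2\ch_2(\cE_2)>\tfrac13H^2>c_1(V)\cdot H\ge0 .
\end{equation}

The sheaf $\cE_2$ may have torsion above a crossing. On the preimage of a neighbourhood of a crossing, the relation $dx_i-dx_j=dt_{ij}$ presents $\cE_2$ as the cokernel of
\[
(-dt_{ij},\,x_i,\,-x_j)\colon\ \cO\longrightarrow V\oplus\cO(-2\tau_i)\oplus\cO(-2\tau_j).
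\]
Here the last two summands hold the coefficients of $dx_i/x_i$ and $dx_j/x_j$. Let $R$ be the divisorial part of the zero scheme of this section, summed over all crossings. Then $R$ is supported in $S\smallsetminus S^\circ$, and the torsion subsheaf of $\cE_2$ is $\cO_R(R)$. We have $H\cdot R=0$, so $R^2\le0$ by the Hodge index theorem. The torsion-free quotient $\cE$ of $\cE_2$ therefore satisfies
\begin{equation}\label{eq:ch}
c_1(\cE)\cdot H=H^2,\qquad 2\ch_2(\cE)=2\ch_2(\cE_2)-R^2>\tfrac13H^2 .
\end{equation}

{\bf Step III: slopes.}
The map to differentials descends to $\Phi\colon\cE\to\Omega^1_S(\log\Theta)$. Give $\cH=\cE\oplus\cO$ the Higgs field $(x,y)\mapsto(0,\Phi x)$, and let $\cK=V\oplus\cO\subseteq\cH$. The sheaf $\cK$ is generically generated by global sections, so each of its quotients has effective first Chern class. On $S^\circ$, the quotient $\cH/\cK$ is the line bundle of class $\eta$, and $\eta\cdot H\ge0$. The $H$-degree of a sheaf depends only on its restriction to $S^\circ$. We conclude:
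\begin{enumerate}
\item[(i)] every quotient of $\cH$ has non-negative $H$-degree;
\item[(ii)] a subsheaf of $\cH$ killed by the Higgs field lies in $\cK$ on $S^\circ$, and so has $H$-degree at most $c_1(V)\cdot H$, which is less than $\frac13H^2$ by \eqref{eq:third}.
\end{enumerate}

Let $H_\epsilon=H+\epsilon A$, with $A$ ample and $\epsilon>0$ small and rational. The $A$-degrees of subsheaves of $\cH$ are bounded above, so (i) and (ii) hold for $H_\epsilon$ up to a uniform error $O(\epsilon)$. Refine the Harder--Narasimhan filtration of the Higgs sheaf $\cH$, with respect to $H_\epsilon$, so that its graded pieces $W_1,W_2,\dots$ are torsion-free and stable. Let $W_i$ have rank $r_i$ and slope $\alpha_iH_\epsilon^2$. By (i) and \eqref{eq:ch},
\[
\alpha_1\ge\alpha_2\ge\dots\ge-O(\epsilon),\qquad\sum r_i\alpha_i=1+O(\epsilon).
\]
We claim that, for every $i$,
\begin{equation}\label{eq:piece}
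2\ch_2(W_i)\le\tfrac13r_i\alpha_iH_\epsilon^2+O(\epsilon).
\end{equation}
By (C) and the Hodge index theorem, $2\ch_2(W_i)\le r_i\alpha_i^2H_\epsilon^2$. So \eqref{eq:piece} holds whenever $\alpha_i\le\frac13+O(\epsilon)$. This covers all $i$ if $r_1\ge3$. By (ii), it also covers all $i$ if the Higgs field kills $W_1$.

Otherwise $W_1$ meets $0\oplus\cO$, and contains it because $W_1$ is saturated. Hence $W_1=L\oplus\cO$, with $L$ of rank one and $\Phi(L)\ne0$. We may assume $\alpha_1>\frac13$. Then $c_1(L)\cdot H_\epsilon>0$, while $c_1(L)$ is not big by (B). So $c_1(L)^2\le0$ by Riemann--Roch, and $\ch_2(W_1)\le0$. This proves \eqref{eq:piece} for $i=1$. For $i\ge2$ we have $\alpha_i\le1-2\alpha_1+O(\epsilon)\le\frac13+O(\epsilon)$, and the claim follows.

Summing \eqref{eq:piece} and letting $\epsilon\to0$ gives $2\ch_2(\cE)\le\frac13H^2$. This contradicts \eqref{eq:ch}.
\end{proof}

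\subsection{A height bound}

Let $D$ be the divisor of Proposition \ref{prop:divisor}.

\begin{proposition}\label{prop:height}
Assume Vojta's inequality, and let $\epsilon>0$. For all number fields $L$ of bounded degree and all $P\in M_{0,n}(L)$,
\[
(1-\epsilon)h_D(P)\le(n-6)\cond_\partial(P,L)+O(1).
\]
\end{proposition}

\begin{proof}
By Noetherian induction, it suffices to prove the bound on a dense open subset of each irreducible subvariety $Z_0\subseteq\Mbar_{\overline\QQ}$ that meets $M_{0,n}$. This is trivial if $Z_0$ is a point. Otherwise, take a resolution $\phi\colon Z\to Z_0$ such that $\Delta=(\phi^{-1}\partial)_{\mathrm{red}}$ has simple normal crossings, defined over a number field $k_1$. We may replace $L$ by $Lk_1$. On a dense open set $P$ lifts to $Z(L)$. Away from a fixed finite set of primes, the lift meets $\Delta$ exactly where $P$ meets $\partial$.

The divisor $A=\phi^*D$ is big, since all the $a_J$ are positive and the boundary supports an ample divisor. By Proposition \ref{prop:psef}, the class $(n-6)(K_Z+\Delta)-(1-\epsilon/2)A$ is big as well, so its height is bounded below on a dense open set. Now apply Vojta's inequality with $\epsilon/2n$ in place of $\epsilon$.
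\end{proof}

\section{Valuations of Differences of Conjugates}\label{sec:local}

We now find where the conjugates of $\theta$ meet the boundary of $\Mbar$. Let $K/k$ be Galois with group $G$, and let $\theta\in\cO_K$ generate $K/k$. For a finite place $w$ of $K$, we also write $w$ for the valuation normalised to have value group $\ZZ$. Let $I_w\subseteq G$ be the inertia group and $e_w$ its order. For $\sigma\ne1$, put $i_w(\sigma)=\min_{x\in\cO_K}w(\sigma x-x)$. This is $0$ for $\sigma\notin I_w$, and if $w$ is tame it is $1$ for $\sigma\in I_w$.

\begin{lemma}\label{lem:diff}
If $w\nmid\ind\theta$, then $w(h\theta-g\theta)=i_w(hg^{-1})$ for distinct $g,h\in G$.
\end{lemma}

\begin{proof}
Every $x\in\cO_K$ has the form $Q(g\theta)/\ind\theta$, with $Q$ a polynomial over $\cO_k$. So the minimum defining $i_w(hg^{-1})$ is attained at $x=g\theta$.
\end{proof}

Let $F$ be an intermediate field, $G_F=\Gal(K/F)$ and $d=[K:F]$. Suppose that $r\le[F:k]$, and that $(r,d)$ is as in Section \ref{sec:geometry}. Choose $r$ cosets $g_1G_F,\dots,g_rG_F$ to serve as the colours. The $n=rd$ conjugates $g\theta$, for $g$ in these cosets, define a point $P_\theta\in M_{0,n}(K)$.

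Call $w$ \emph{good} if it is tame over $k$, does not divide $\ind\theta$, and restricts to a place unramified over $k$ in each of the fields $g_1F,\dots,g_rF$. Call the other finite places \emph{bad}.

\begin{proposition}\label{prop:local}
Let $w$ be good, and put $e=e_w$. If $e\le2$, then $P_\theta$ does not meet $\partial$ at $w$. If $e\ge2$, then $P_\theta$ meets $D$ at $w$ with multiplicity at least $(n-6)e^*+\gamma n(e-1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:diff}, two conjugates $g\theta$ and $h\theta$ are congruent modulo $w$ exactly when $I_wg=I_wh$, and their difference then has valuation $1$. If $e=1$, the point $P_\theta$ does not meet the boundary at $w$.

Suppose $e\ge2$. Since $I_w\subseteq g_iG_Fg_i^{-1}$ for each $i$, every colour is a union of cosets $I_wg$. So the $n$ points fall into $n/e\ge r$ monochrome clusters $J$ of size $e$. Blow up the corresponding points of the special fibre of $\PP^1$. This separates all the points and gives the stable model. The model is regular, so each of its nodes has thickness one. Thus $P_\theta$ meets each of these $n/e$ divisors $\Delta_J$ with multiplicity one, and meets no other boundary divisor. For $e=2$ they are components of $\delta'$ and not of $\partial$. The bound on the multiplicity is \eqref{eq:excess}.
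\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $K\ne F$. Take $r=\min([F:k],7)$, and keep the notation of Section \ref{sec:local}. Implied constants depend only on $k$, $[K:k]$ and a parameter $\epsilon$ chosen below. Put $\lambda_w=\log\Nm(w)/[K:\QQ]$, and
\[
X=\sum_{w\text{ good}}(e_w-1)\lambda_w,\qquad
X^*=\sum_{w\text{ good},\ e_w\ge2}e_w^*\lambda_w,\qquad
Y=\sum_{w\text{ bad}}e_w\lambda_w .
\]
Note that $X^*\le2X$. Wild places lie over primes $p\le[K:k]$, and the exponent of the different at such a place is bounded. Hence
\[
\log\rd(K)=\sum_w(e_w-1)\lambda_w+O(1)\le X+Y+O(1).
\]
Combining this formula with Proposition \ref{prop:local} gives
\[
\cond_\partial(P_\theta,K)\le X^*+Y+O(1).
\]
Since $D$ is effective, its local heights are non-negative at the finite places and bounded below at the infinite ones. Keeping only the good places, Proposition \ref{prop:local} gives
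\[
h_D(P_\theta)\ge(n-6)X^*+\gamma nX-O(1).
\]
We insert both estimates in Proposition \ref{prop:height}, and find that
\[
\big((1-\epsilon)\gamma-2\epsilon\big)X\le Y+O(1).
\]
For $\epsilon$ small enough in terms of $\gamma$, it follows that
\begin{equation}\label{eq:final}
\log\rd(K)\le(2+\gamma^{-1})Y+O(1).
\end{equation}

It remains to bound $Y$. The places above a rational prime $p$ contribute at most $\log p$. The places above a prime $\mathfrak q$ of $g_iF$, of ramification index $e\ge2$ over $k$, contribute $e\log\Nm\mathfrak q/[F:\QQ]$. As $e\le2(e-1)$, the sum over all such $\mathfrak q$ is at most $2\log\rd(F)$. Therefore
\[
Y\le2r\log\rd(F)+\log\rad(\ind\theta)+O(1).
\]
With \eqref{eq:final}, this proves the theorem, since $2+\gamma^{-1}\le30$ when $r=7$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abvar}]
Choose an isogeny $\lambda\colon A\to A^\vee$ over $k$ which is not divisible by any prime. Then $\lambda(A[m])$ contains a point of order $m$. So the Weil pairing of $A[m]$ with $\lambda(A[m])$ takes the value $\zeta_m$, and $K$ contains $F=k(\zeta_m)$. A generator of $\cO_K[1/s]$, multiplied by a power of $s$, is an integer $\theta$ with $\rad(\ind\theta)\mid s$. The degree of $K$ is bounded, so Theorem \ref{thm:main} bounds its discriminant. We conclude by Hermite's theorem.
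\end{proof}

To pass from fields to curves, we use the following well-known fact.

\begin{lemma}\label{lem:faltings}
For $m\ge7$ and a Galois number field $K$, only finitely many $E/\QQ$ have $\QQ(E[m])=K$.
\end{lemma}

\begin{proof}
Each such $E$ gives a $K$-point of the fine moduli space $Y(m)$, whose components have genus at least $3$. By Faltings' theorem \cite{Fa}, the curves fall into finitely many isomorphism classes over $K$. Each class contains finitely many curves over $\QQ$, because $\Gal(K/\QQ)$ and $\operatorname{Aut}(E_K)$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $K=\QQ(E[m])$ and $F=\QQ(\zeta_m)$. Then $[F:\QQ]\ge6$, with equality only for $m=7,9,14,18$. We claim that $[K:F]\ge3$ in those four cases. If not, let $m'\in\{7,9\}$ be the odd part of $m$. The only involution in $\SL_2(\ZZ/m'\ZZ)$ is $-1$. So $\Gal(\QQ(E[m'])/\QQ)$ is a central extension of a cyclic group, and is abelian. This is impossible, as abelian division fields over $\QQ$ occur only at levels at most $6$ and at level $8$ \cite{GL}.

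Theorem \ref{thm:main} therefore applies, and bounds the discriminant of $K$ when $K$ is monogenic. Hermite's theorem and Lemma \ref{lem:faltings} finish the proof.
\end{proof}

\section{A congruence for Artin conductors}\label{sec:gras}

In this section we prove Theorem \ref{thm:uncond}. Nothing here depends on Vojta's inequality. For a virtual character $\xi$ of a Galois group over $\QQ$, let $\mathfrak f(\xi)=\prod_q q^{f_q(\xi)}$ be its Artin conductor, a positive rational number \cite[Chapter VI]{Se}.

\begin{proposition}\label{prop:gras}
Let $K/\QQ$ be a monogenic Galois field with group $G$, and let $I$ be an inertia group at $p$. Let $\xi$ be an integer-valued virtual character of $G$ which vanishes on $I$ and has sum zero on every coset of $I$. Then
\[
\mathfrak f(\xi)^{|G|}\equiv\pm1\pmod p .
\]
\end{proposition}

\begin{proof}
Let $\cO_K=\ZZ[\theta]$ and $I=I_w$. Since $\xi$ is a class function vanishing on $I$,
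\[
\prod_{\sigma\ne1}\Nm_{K/\QQ}(\sigma\theta-\theta)^{\xi(\sigma)}=\prod_{g\in G}\ \prod_{h\notin Ig}(h\theta-g\theta)^{\xi(hg^{-1})}.
\]
By Lemma \ref{lem:diff}, each difference on the right is a unit at $w$. For fixed $g$, its residue depends only on $Ih$. The exponents sum to zero on that coset, so the right side is $1$ modulo $w$.

Lemma \ref{lem:diff} also shows that the exponent of a prime $q$ in $\Nm_{K/\QQ}(\sigma\theta-\theta)$ is $-\mathfrak a_q(\sigma)$, where $\mathfrak a_q$ is the Artin character of $G$ at $q$. Now $\xi(1)=0$ and $\sum_\sigma\mathfrak a_q(\sigma)\xi(\sigma)=|G|f_q(\xi)$. So the left side is $\pm\mathfrak f(\xi)^{-|G|}$.
\end{proof}

The character of a representation with no non-zero $I$-fixed vector has sum zero on every coset of $I$. For division fields, such representations usually exist.

\begin{lemma}\label{lem:nofixed}
Let $a\ge7$, and let $p\nmid6a$ ramify in $\QQ(E[a])$. Suppose that $\gcd(a,30)>1$, or that $E$ is semistable. Then $\GL_2(\ZZ/a\ZZ)$ has an irreducible complex representation in which inertia at $p$ fixes no non-zero vector.
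\end{lemma}

\begin{proof}
Call an element of $\GL_2(\ZZ/q\ZZ)$ \emph{free} if it fixes no non-zero vector in some non-zero representation of that group. It suffices to find an element of inertia which is free modulo some divisor $q$ of $a$. We have three kinds of examples.

First, $-1$ is free for $q\ge3$: induce the non-trivial character of $\{\pm1\}$.

Second, let $u=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ be non-trivial modulo $a$. Choose a prime power $q=l^j$ dividing $a$ such that $l^{j-1}$ exactly divides $x$. We claim that $u$ is free modulo $q$. If $j=1$, take a cuspidal representation. If $j\ge2$, take $Q\in M_2(\FF_l)$ with no eigenvector over $\FF_l$, and induce the character $1+l^{j-1}X\mapsto\zeta_l^{\operatorname{tr}(QX)}$ from the kernel of reduction modulo $l^{j-1}$. Every conjugate of $Q$ has non-zero lower left entry, so no conjugate of this character is trivial on $u$.

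Third, an element of order $3$ in $\SL_2(\FF_q)$ is free for $q=2,3,5$. For $q=2$, use the two-dimensional irreducible representation of $S_3$. For $q=3$, the element is unipotent. For $q=5$, induce a faithful representation $\SL_2(\FF_5)\to\SL_2(\CC)$.

We now use the standard description of the action of inertia \cite[Chapters IV and V]{Sil}.

{\bf Case I: potentially multiplicative reduction.} Inertia acts on $E[a]$ through a cyclic group generated by $u$ or by $-u$, with $u$ upper triangular and unipotent. If the generator is $u$, then $u\ne1$ and we are done. Suppose it is $-u$. If $a$ has an odd prime factor $q$, then $(-u)^q\equiv-1\pmod q$. Otherwise $8\mid a$, and either $u^2\ne1$ or $-u\equiv-1\pmod4$.

{\bf Case II: potentially good reduction.} Here $E$ is not semistable, so $a$ has a prime factor $q\le5$. Inertia acts on each Tate module prime to $p$ through the same cyclic group, of order $2$, $3$, $4$ or $6$ and with determinant $1$. If the order is even, the group contains $-1$. If the order is $3$, a generator still has order $3$ modulo $q$.
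\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
In each case we first find a prime power $\ell^b\ge3$ dividing $m$, such that the ramification group at $\ell$ of upper index $b-1$ acts trivially on $E[a]$. In part (2) take $b=1$. In the first case of part (1) take $b=2$, since $E[a]$ is tamely ramified at $\ell\ge5$. In the second case, replace $(a,\ell)$ by $(8,2)$, $(9,3)$ or $(25,5)$. As $\QQ_\ell$ has finitely many extensions of bounded degree, a single large $b$ then works for all $E$.

Suppose that $K=\QQ(E[m])$ is monogenic, with group $G$, and let $p\nmid6m$ ramify in $\QQ(E[a])$. Let $\rho$ be the sum of the Galois conjugates of the character given by Lemma \ref{lem:nofixed}, viewed as a character of $G$. Put
\[
\xi=\rho\cdot\sum_\chi(1-\chi),
\]
where $\chi$ runs over the primitive Dirichlet characters modulo $\ell^b$. These are characters of $G$, and they are unramified away from $\ell$. So $\xi$ is integer-valued, vanishes on the inertia groups at all primes other than $\ell$, and has sum zero on the cosets of inertia at $p$.

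At $\ell$, every ramification break of $\rho$ is less than $b-1$, which is the break of each $\chi$. Hence $f_\ell(\rho\chi)=b\rho(1)>f_\ell(\rho)$. It follows that $\mathfrak f(\xi)=\ell^{-t}$, where $t$ is a positive integer bounded in terms of $m$. Proposition \ref{prop:gras} now says that $p$ divides $\ell^{2t|G|}-1$.

Thus $\QQ(E[a])$ is unramified outside a finite set of primes depending only on $m$. By the Hermite--Minkowski theorem there are finitely many possibilities for this field. Lemma \ref{lem:faltings}, at level $a$, completes the proof.
\end{proof}

\section{One-parameter families and remaining cases}

The monogenic fields of \cite{GSS} are specialisations of the integrally closed ring
\[
\QQ[\alpha][T]/(T^4-6T^2-\alpha T-3)\cong\QQ[T,T^{-1}].
\]
Our geometric results show, with no hypothesis, that a family of this kind cannot exist in the setting of Theorem \ref{thm:main}.

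\begin{proposition}
Let $L/\QQ(t)$ be a finite Galois extension with field of constants $F$. Suppose that $[F:\QQ]\ge7$ and $L\ne F(t)$. Then the integral closure of $\QQ[t]$ in $L$ is not generated by one element over $\QQ[t]$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ is a generator. Take $r=7$ and $d=[L:F(t)]$, and let $B$ be the smooth projective complex curve determined by $L$ and an embedding of $F$ in $\CC$. As in Section \ref{sec:local}, the conjugates of $\theta$ define a map $\phi\colon B\to\Mbar$. The proof of Proposition \ref{prop:local} applies at every point of $B$ above the affine $t$-line. At least one such point is ramified, since $d\ge2$, so $\phi$ is not constant.

Let $X^*$ be the sum of $e^*$ over these ramified points, and let $\Delta=(\phi^{-1}\partial)_{\mathrm{red}}$. Then $\deg\phi^*D\ge(n-6)X^*$, while the Riemann--Hurwitz formula gives $\deg(K_B+\Delta)\le X^*-d$. This contradicts Proposition \ref{prop:psef}.
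\end{proof}

Two questions are left open. At the levels $6$, $8$, $10$ and $12$, the field $\QQ(\zeta_m)$ supplies at most four colours, which is too few for Proposition \ref{prop:divisor}. Also, our constants depend on the level, so we do not decide whether a fixed curve has only finitely many monogenic division fields.

\end{document}
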